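\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PPP}{\mathbf{P}}
\newcommand{\EEE}{\mathbf{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Sifted chains and the height of Pratt trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime chain is a finite sequence of primes in which $p_{j+1}$ always
divides $p_j-1$. Ford, Konyagin and Luca proved that, for almost all primes
$p$, a chain descending from $p$ has at most $(\log p)^{0.9503}$ terms. We
give a much shorter proof, which also lowers the exponent to $0.91$. It uses
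only the large sieve, Mertens' estimates and one Euler product. We also
recover their theorems on the iterates of Euler's function and on the number
of chains with a given least term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $a\succ b$ mean that $b$ divides $a-1$. A \emph{prime chain} is a
sequence of primes $p_1\succ p_2\succ\cdots\succ p_k$, such as
$139\succ 23\succ 11\succ 5$; we number the terms from the top down. The
chains with $p_1=p$ are the paths from the root in the \emph{Pratt tree} of
$p$, which underlies the primality certificates of \cite{Pr}. The height
$H(p)$ of this tree is the greatest number of terms in such a chain. Every
step other than $3\succ 2$ at least halves the prime, so
\begin{equation}\label{trivial}
H(p)\le 1+\frac{\log p}{\log 2}.
\end{equation}

K\'atai \cite{Ka} showed that $H(p)\gg\log\log p$ for almost all $p$, and
Ford, Konyagin and Luca \cite{FKL} conjectured that the normal order of
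$H(p)$ is $\er\log\log p$. Their model starts from a Poisson--Dirichlet law
for the prime factors of $p-1$. A proof of that law has recently been
announced \cite{OAI}, but it describes only the first level of the tree.

The first improvement of \eqref{trivial} for typical primes, and the best
one known to us, is \cite[Theorem 4]{FKL}: almost all $p$ satisfy
$H(p)\le(\log p)^{0.9503}$. The proof there leaves
$O(x\exp\{-(\log x)^{\delta}\})$ exceptions up to $x$, for some $\delta>0$,
and in this form the result was applied by Harland \cite{Ha} to the iterates
of Carmichael's function. Our main purpose is to give a simple proof of this
theorem. It comes with a smaller exponent.

\begin{thm}\label{height}
The number of primes $p\le x$ with $H(p)>(\log p)^{0.91}$ is
$O\big(x\exp\{-(\log x)^{0.003}\}\big)$.
\end{thm}

The same argument gives \cite[Theorem 5]{FKL}, which had been conjectured by
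Erd\H os, Granville, Pomerance and Spiro \cite[Conjecture 2]{EGPS}. Write
$\phi_k$ for the $k$-fold iterate of Euler's function.

\begin{thm}\label{iterates}
Given $\eps,\delta>0$, one can find $k$ with the following property. If $x$
is large, then at most $\delta x$ integers $n\le x$ are such that
$\phi_k(n)$ has a prime factor exceeding $x^{\eps}$.
\end{thm}

\subsection{}
We keep the general plan of \cite[\S 5]{FKL}. A chain is described by its
least term and its \emph{links} $m_j=(p_j-1)/p_{j+1}$, and is cut off where
$\log p_j$ first crosses a barrier that decays like a power of $j$. For fixed
links the least term is counted with the large sieve. The links are then
summed using Rankin's trick, with exponents that depend on the level.

The difficulty is that one may lose only a constant factor per link, while
the singular series in the sieve bound can be much larger than that. In
\cite{FKL} the singular series is averaged over boxes, by means of H\"older's
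inequality and mean values of multiplicative functions at polynomials in the
links. This is efficient only when most links exceed $2^{k^2\log^3k}$, so the
chains with many small links need a second argument. The sieve bound itself
needs an asymptotic formula which is uniform in the dimension.

All of these steps can be omitted. We leave the sieve bound as a finite
product of local densities (Lemma \ref{sieve}). We then apply Rankin's trick
\emph{before} averaging, so that each link runs over all positive integers.
If the residue classes of the terms are chosen from the top of the chain
downwards, the sum over each link is an Euler product (Lemma \ref{average}),
and small links need no special treatment.

The Euler product is not new. It occurs in \cite[\S 2]{FKL} as a row sum of a
matrix, in the solution of a different problem, and Ford uses a variant in
\cite{Fo}. Our observation is that it also supplies the average of the
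singular series that is needed for $H(p)$.

\subsection{}
The problem in \cite[\S 2]{FKL} is to bound $N(x;p)$, the number of prime
chains of any length with least term $p$ and greatest term at most $px$. For
completeness we deduce that bound, \cite[Theorem 1]{FKL}, in Section
\ref{sec:N}. This deduction is essentially the original one without the
matrices, and it is not used for Theorems \ref{height} and \ref{iterates}.

\begin{thm}\label{count}
Uniformly in $x\ge 20$ and in the prime $p$, and with an effective implied
constant,
\[
N(x;p)\le x^{1+(\log_3x+O(1))/\log_2x}.
\]
\end{thm}

{\bf Notation.}
We reserve $p$ and $q$ for primes, and $\log_j$ is the $j$-fold iterated
logarithm. Implied constants are absolute. Probability and expectation are
written $\PPP$ and $\EEE$. We put $W(z)=\prod_{q\le z}(1-1/q)$, and use
Mertens' estimates in the form
\[
\sum_{q\le z}\frac{\log q}{q}=\log z+O(1),\qquad
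W(z)\sim\frac{\er^{-\gamma}}{\log z}\quad(z\to\infty).
\]

\section{Sifted chains: two lemmas}

We quote the arithmetic large sieve \cite[Theorem 7.14]{IK}. Let $N\ge1$, and
suppose that a set of integers in $[1,N]$ avoids $\xi(q)<q$ residue classes
modulo each prime $q\le z$. Then the set has $O(N/G)$ elements, where
\[
G=\sum_{d\le\sqrt N}\ \prod_{q\mid d}\frac{\xi(q)}{q-\xi(q)}
\]
and $d$ runs over the squarefree integers with no prime factor above $z$. We
bound $G$ from below by a first moment argument, a familiar variant of the
use of Rankin's trick in the fundamental lemma of the sieve.

\begin{lem}\label{sieve}
In this setting, suppose that $k\ge1$, that $\xi(q)\le k$ for all $q\le z$,
that $N\ge z^{2.1k}$, and that $z$ exceeds a suitable absolute constant. Then
the set has $O(NV)$ elements, where $V=\prod_{q\le z}(1-\xi(q)/q)$.
\end{lem}

\begin{proof}
Form a random squarefree integer $D$ by including each prime $q\le z$
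independently with probability $\xi(q)/q$. Then $\PPP(D\le\sqrt N)=VG$. Also
\[
\EEE\log D\le k\sum_{q\le z}\frac{\log q}{q}\le 1.01k\log z,
\qquad \log\sqrt N\ge 1.05k\log z.
\]
Markov's inequality gives $VG\ge 1-1.01/1.05$, so $1/G\ll V$.
\end{proof}

Let $k\ge2$. To a vector $\mm=(m_1,\ldots,m_{k-1})\in\NN^{k-1}$ attach the
linear forms
\[
f_k(n)=n,\qquad f_j(n)=m_jf_{j+1}(n)+1\quad(1\le j<k),
\]
so that a chain with links $\mm$ has $p_j=f_j(p_k)$. Let $\xi_\mm(q)$ be the
number of roots of $f_1\cdots f_k$ modulo $q$, and put
\[
V_\mm(y)=\prod_{q\le y}\Big(1-\frac{\xi_\mm(q)}{q}\Big).
\]
With $r=\prod_{q\le y}q$, the Chinese Remainder Theorem gives
\begin{equation}\label{CRT}
rV_\mm(y)=\big|\{n\bmod r:\ (f_1(n)\cdots f_k(n),r)=1\}\big|.
\end{equation}

\begin{lem}\label{average}
For $y\ge2$ and real $s_1,\ldots,s_{k-1}>1$,
\[
\sum_{\mm\in\NN^{k-1}}\frac{V_\mm(y)}{m_1^{s_1}\cdots m_{k-1}^{s_{k-1}}}
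\le W(y)\prod_{j=1}^{k-1}Z(s_j),
\qquad
Z(s):=\frac{1}{2^s-1}\prod_{q>y}\frac{1}{1-q^{-s}}.
\]
\end{lem}

\begin{proof}
Put $c_j=f_j(n)\bmod r$ in \eqref{CRT}. The left side becomes
\begin{equation}\label{nested}
\frac1r\sum_{c_1}\ \sum_{m_1,c_2}m_1^{-s_1}\ \cdots
\sum_{m_{k-1},c_k}m_{k-1}^{-s_{k-1}},
\end{equation}
where the $c_j$ are reduced classes modulo $r$ with
$m_jc_{j+1}\equiv c_j-1\pmod r$.

Fix a reduced class $c$ and let $d=(c-1,r)$, an even number. The congruence
$mc'\equiv c-1\pmod r$ has no reduced solution $c'$ unless $(m,r)=d$. In that
case it has $\phi(d)$ of them, as $c'$ is determined modulo $r/d$ and is an
arbitrary unit modulo $d$. Thus, for $s>1$,
\[
\sum_{m,c'}m^{-s}=\phi(d)\sum_{(m,r)=d}m^{-s}
=\prod_{q\mid d}\frac{q-1}{q^s-1}\prod_{q>y}\frac{1}{1-q^{-s}}\le Z(s).
\]
Apply this to the sums in \eqref{nested}, beginning with the innermost. There
remain $\phi(r)=rW(y)$ choices of $c_1$.
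\end{proof}

For $t>0$ we have $\zeta(1+t)\le(1+t)/t$, $2^{1+t}-1\ge1+t$ and
$1-q^{-t}\le t\log q$. Hence
\begin{equation}\label{Z}
\begin{split}
Z(1+t)&=\frac{\zeta(1+t)}{2^{1+t}-1}\prod_{q\le y}\big(1-q^{-1-t}\big)\\
&\le\frac{W(y)}{t}\prod_{q\le y}\Big(1+\frac{t\log q}{q-1}\Big)
=\frac{W(y)}{t}\,y^{O(t)}.
\end{split}
\end{equation}

\section{Proof of Theorems \ref{height} and \ref{iterates}}

Both results follow from the next estimate, which takes the place of
\cite[Theorem 7]{FKL}.

\begin{thm}\label{barrier}
Let $x$ exceed a suitable absolute constant, let $l\in\NN$, and put
\[
K=\lfloor(\log x)^{0.905}\rfloor,\qquad u_j=(l/j)^{1/10}\log x\quad(j\ge1).
\]
Then only $O(0.98^l\,x/\log x)$ primes $p\le x$ admit a prime chain
$p=p_1\succ\cdots\succ p_k$ with $k\le K$ and $\log p_k>u_k$.
\end{thm}

\begin{proof}
Cut such a chain at the first index $k$ for which $\log p_k>u_k$. Then
\begin{equation}\label{cross}
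p_1\le x,\qquad \log p_j\le u_j\quad(j<k),\qquad \log p_k>u_k,
\end{equation}
and $k>l$, because $u_j\ge\log x$ for $j\le l$. Fix $k$ with $l<k\le K$, and
let $C_k$ be the number of chains satisfying \eqref{cross}. Put
\[
u=u_k,\qquad y=(\log x)^4,\qquad z=\er^{u/(2.1k)},\qquad \sigma=9/u.
\]
Since $u/k\ge k^{-1.1}\log x\ge(\log x)^{0.0045}$, we have $y<z$ and
$k\sigma\log y=o(1)$. In this proof $o(1)$ tends to $0$ as $x\to\infty$,
uniformly in $k$ and $l$.

Let $\mm$ be the vector of links of at least one chain satisfying
\eqref{cross}. Multiplying the inequalities
$m_j\cdots m_{k-1}\le p_j/p_k\le\er^{u_j-u}$ for $j<k$, we get
\[
\sum_{j<k}j\log m_j\le\sum_{j\le k}(u_j-u)
\le u\int_0^k\Big((k/t)^{1/10}-1\Big)\,dt=\frac{ku}{9}=\frac{k}{\sigma}.
\]
Therefore
\begin{equation}\label{rankin}
N:=\frac{x}{m_1\cdots m_{k-1}}\le x\,\er^k\prod_{j<k}m_j^{-1-j\sigma}.
\end{equation}

A chain satisfying \eqref{cross} and having links $\mm$ is determined by
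$p_k$, and $z^{2.1k}<p_k\le N$. No prime $q\le z$ divides any of the numbers
$f_j(p_k)=p_j$. In particular $\xi_\mm(q)<q$, and no $f_j$ vanishes
identically modulo $q$, so that $\xi_\mm(q)\le k$. By Lemma \ref{sieve}, the
number of these chains is $O(NV_\mm(z))$.

Next we pass from $z$ to $y$. Write $f_j(n)=a_jn+b_j$. Then $1\le a_j\le x$
and $0\le b_j\le x$, because $f_j(p_k)\le x$. The fractions $b_j/a_j$ are
distinct, because $b_j/a_j=b_{j+1}/a_{j+1}+1/a_j$. So
\[
\Delta=a_1\cdots a_k\prod_{i<j}|a_ib_j-a_jb_i|
\]
lies in $[1,x^{k^2}]$, and has at most $2k^2\log x\le y/k$ prime factors. If
$q\nmid\Delta$, then $1-\xi_\mm(q)/q=1-k/q\le(1-1/q)^k$. If $q\mid\Delta$ and
$q>y$, then $1-\xi_\mm(q)/q\le1\le\er^{2k/y}(1-1/q)^k$. Hence
\begin{equation}\label{ztoy}
V_\mm(z)\le\er^2\,V_\mm(y)\Big(\frac{W(z)}{W(y)}\Big)^k.
\end{equation}

Now insert \eqref{rankin} and \eqref{ztoy} into the bound $O(NV_\mm(z))$, and
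extend the sum to all $\mm\in\NN^{k-1}$. Lemma \ref{average} with
$s_j=1+j\sigma$, followed by \eqref{Z} and $k\sigma\log y=o(1)$, gives
\[
C_k\ll x\Big(\frac{\er\,W(z)}{W(y)}\Big)^kW(y)\prod_{j<k}Z(1+j\sigma)
\le x\,\frac{\big(\er^{1+o(1)}W(z)\big)^k}{(k-1)!\,\sigma^{k-1}}.
\]
As $k!\ge(k/\er)^k$, it follows that
\[
C_k\ll xk\sigma\Big(\frac{\er^{2+o(1)}W(z)}{k\sigma}\Big)^k.
\]
We have $k\sigma\log z=9/2.1$. By Mertens' estimate, the expression in
parentheses is $2.1\,\er^{2-\gamma}/9+o(1)$, and
$2.1\,\er^{2-\gamma}/9=0.968\ldots<0.97$. Also $k\sigma\le9k^{1.1}/\log x$.
Thus $C_k\ll k^{1.1}\,0.97^k\,x/\log x$, and the theorem follows on summing
over $k>l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{height}]
Take $l=\lceil(\log x)^{0.004}\rceil$ in Theorem \ref{barrier}, so that
$u_K\ll(\log x)^{0.9099}$. Let $p\in(\sqrt x,x]$ be a prime not counted there,
and consider a longest chain with $p_1=p$. Either it has fewer than $K$
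terms, or $\log p_K\le u_K$ and $H(p)=K-1+H(p_K)$. In both cases, by
\eqref{trivial},
\[
H(p)\le K+\frac{u_K}{\log 2}\le(\log p)^{0.91}
\]
when $x$ is large. The number of remaining primes $p\le x$ is
$O(\sqrt x+0.98^lx)$, which is within the stated bound.
\end{proof}

\begin{remark}
The barrier in \cite{FKL} has exponent $\eta=0.15718$ in place of our $1/10$,
the sieve constant there being sharper. However, the treatment of small links
restricts that argument to $k\le(\log x)^{1/(3+\eta)}$. The gain in Theorem
\ref{height} comes from the longer range $k\le(\log x)^{0.905}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{iterates}]
We may assume $\eps<1$. Call a prime \emph{large} if it exceeds $x^\eps$. The
\emph{rank} of a large prime $p$ is the greatest number of terms in a chain
of large primes with $p_1=p$. Fix $l\in\NN$, put
$h=\lceil l\eps^{-10}\rceil$, and let $x$ be large in terms of $l$ and $\eps$.
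For $x^\eps\le t\le x$ we have $h\le(\log t)^{0.905}$ and
$(l/h)^{1/10}\log t\le\eps\log x$. By Theorem \ref{barrier}, with $t$ in place
of $x$, there are $O(0.98^l\,t/\log t)$ primes $p\le t$ of rank at least $h$.
By partial summation, the number of $n\le x$ with a prime factor of rank at
least $h$ is
\[
\ll 0.98^l\,\big(1+\log(1/\eps)\big)\,x.
\]
Choose $l=l(\eps,\delta)$ so that this number is at most $\delta x$.

Suppose that $n\le x$ and that all large prime factors of $n$ have rank at
most $\rho$, where $\rho\ge1$. If $p\mid n$, then every large prime factor of
$p-1$ has rank less than $\rho$. So passing from $n$ to $\phi(n)$ introduces
no prime of rank $\rho$ or more, and lowers by one the exponent of each prime
factor of rank $\rho$. These exponents are less than $1/\eps$. After
$\lceil1/\eps\rceil$ iterations, therefore, all large prime factors have rank
at most $\rho-1$. It follows that, with $k=h\lceil1/\eps\rceil$, the number
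$\phi_k(n)$ has no large prime factor unless $n$ is one of the at most
$\delta x$ integers counted above.
\end{proof}

\section{Chains with a given least term: proof of Theorem \ref{count}}
\label{sec:N}

Since $N(x;p)$ is nondecreasing in $x$, we may take $x$ large. Put
\[
y=\frac{\log x}{\log_2x},\qquad
t=\frac{\log_2y}{\log y}\le\frac{\log_3x+O(1)}{\log_2x},\qquad
r=\prod_{q\le y}q\le4^y.
\]
Chebyshev's upper bound and partial summation give
\[
\sum_{q>y}q^{-1-t}\ll\frac{y^{-t}}{t\log y}=\frac{t}{(\log_2y)^2}.
\]
As $2^{1+t}-1\ge1+t$, we obtain $Z(1+t)\le1-t/2$.

Let $p>y$. A chain with $k\ge2$ terms counted by $N(x;p)$ is determined by its
links $\mm$. These satisfy $m_1\cdots m_{k-1}\le x$, and taking $n=p$ in
\eqref{CRT} shows that $rV_\mm(y)\ge1$. By Lemma \ref{average}, with every
$s_j=1+t$,
\[
N(x;p)\le1+rx^{1+t}\sum_{k\ge2}Z(1+t)^{k-1}\le\frac{2\cdot4^y}{t}\,x^{1+t},
\]
which is of the required size.

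Now let $p\le y$, and let $g(q)$ count the chains with greatest term $q$ and
least term $p$. Then $g(q)=0$ for $q<p$, $g(p)=1$, and
$g(q)=\sum_{q'\mid q-1}g(q')$ for $q>p$. By induction,
$g(q)\le\log q/\log p$. Summing over $q\le px$ gives $N(x;p)\ll px\le xy$,
which also suffices. All the estimates used are effective. \qed

\end{document}
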